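# Measurable conjugacies for tiling dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holton, Radin and Sadun proved that topological conjugacies between substitution tiling systems are sliding block codes. We remove the assumption of continuity for all planar systems in which, as in the pinwheel, tiles occur in infinitely many orientations. Every measurable conjugacy between such systems is a finitary code and intertwines powers of the substitutions. Hence the relative orientation group is a measurable invariant, which settles the open problem in their paper. For translation actions in any dimension we prove the analogous theorem for measurable factor maps onto systems that are not rigid.

## I. Notation and main results

We work in two settings. In the *Euclidean setting* $G$ is the group of orientation-preserving isometries of the plane, which we identify with $\mathbb C$. In the *translational setting* $G$ is the group of translations of $\mathbb R^d$, $d\ge1$. In both, $K$ is the stabilizer of the origin in $G$, and $B_r$ is the open ball of radius $r$ about the origin.

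An alphabet is a finite set of "letters". These are colored compact sets, no two equivalent under $G$, each the closure of its interior and with boundary of measure zero. Tiles are images of letters under $G$. Two tilings "agree on" a set if the same tiles meet it. A substitution $\phi$ with stretching factor $\lambda>1$ assigns to each tile $T$ a finite tiling $\phi(T)$ of $\lambda T$, with $\phi(\alpha T+s)=\alpha\phi(T)+\lambda s$ for $\alpha\in K$.

**Definition 1.** The substitution tiling system of $\phi$ is the action of $G$ on the space $X$ of tilings each of whose finite patches occurs in some $\phi^n(T)$. Two tilings are close if one agrees, on a large ball about the origin, with the image of the other under a small element of $G$.

We always assume:

i) for each $r$ there are finitely many patches of diameter at most $r$, up to $G$ (finite local complexity);

ii) for some $n$, every $\phi^n(T)$ contains tiles of all types (primitivity);

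iii) $\phi$ is a homeomorphism of $X$ (invertibility).

Then $X$ is compact and has a unique $G$-invariant probability measure $\mu_X$, which is also $\phi$-invariant. We fix a $K$-invariant metric $m$ on $X$. Condition iii) holds for nonperiodic translational systems [S] and for the pinwheel systems [HRS, Theorem 2].

**Definition 2.** A measurable factor map $\psi:X\to Y$ is a Borel map, defined on a $G$-invariant set of full measure, which commutes with $G$. Maps equal almost everywhere are identified. A measurable conjugacy is an invertible measurable factor map.

**Definition 3.** Such a map is a *finitary code* if there is a $G$-invariant set $X_0$ of full measure with the following property. For every $x\in X_0$ and $r>0$ there is $R$ such that $\psi x'$ agrees with $\psi x$ on $B_r$ whenever $x'\in X_0$ agrees with $x$ on $B_R$.

The agreement here is exact, not merely up to a small motion. A sliding block code is the case in which $X_0=X$ and $R$ does not depend on $x$.

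In the Euclidean setting, say that a system is of *pinwheel type* if the tiles within a tiling occur in infinitely many orientations.

**Theorem 1.** *In the Euclidean setting, let $X$ and $Y$ be substitution tiling systems, with $Y$ of pinwheel type. There are only finitely many measurable conjugacies $\psi:X\to Y$. For each of them, $\psi$ and $\psi^{-1}$ are finitary codes, and there are $p,q\ge1$ with*
$$\lambda_X^p=\lambda_Y^q,\qquad \psi\circ\phi_X^p=\phi_Y^q\circ\psi .$$

For these systems this contains Theorem 1 and Corollary 3 of [HRS], where $\psi$ is assumed to be a homeomorphism. (See the remark ending Section II.)

"Finitary" cannot be improved to "continuous". Color the pinwheel tiles 0 and 1. In the substitution, give the central child the color opposite to that of its parent, and give the other four children color 0. Conditions i)–iii) still hold. The color of a tile is the parity of the number of consecutive levels for which it and its ancestors are central. Forgetting colors is therefore a continuous measurable conjugacy onto the pinwheel system. However, a tile that is central at every level can have either color, so the inverse has no continuous version.

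The relative orientation group $G_{RO}(X)$ is generated by the rotational parts of the motions carrying one tile of a tiling $x$ onto another. In the plane it does not depend on $x\in X$. It was introduced in [RS], as an invariant of equivalences assumed to respect the substitutions, and was shown in [HRS] to be a topological invariant.

**Corollary 1.** *Measurably conjugate systems of pinwheel type have the same relative orientation group.*

The group of the $(3,4)$-pinwheel has index 2 in that of the $(1,2)$-pinwheel [HRS]. Each of these systems is measurably conjugate to a uniquely ergodic system of finite type [R], [G], and [HRS] asks whether the two finite type systems are topologically conjugate. A topological conjugacy would preserve the unique invariant measures, so the answer is no.

**Corollary 2.** *The $(1,2)$- and $(3,4)$-pinwheel systems are not measurably conjugate. The associated finite type systems are not conjugate, either measurably or topologically.*

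In the translational setting, $Y$ is called *rigid* if $\int m(y+t_n,y)\,d\mu_Y\to0$ for some sequence $t_n\to\infty$. We write $\psi+t$ for the map $x\mapsto\psi x+t$.

**Theorem 2.** *In the translational setting, let $X$ and $Y$ be substitution tiling systems, with $Y$ not rigid. Up to translation there are only finitely many measurable factor maps $X\to Y$. Each is a finitary code, and has a translate which intertwines $\phi_X^p$ with $\phi_Y^q$ for some $p,q\ge1$ with $\lambda_X^p=\lambda_Y^q$. If instead $Y$ is rigid, it has uncountably many measurable self-conjugacies up to translation.*

The closest earlier results are those of Host and Parreau [HP] for substitutions of constant length, and of Cabezas [C] for substitutions of constant shape. They show, for "reduced" substitutions, that measurable factor maps give rise to continuous ones. Those tilings live on a lattice, whereas Theorem 2 allows arbitrary tiles and arbitrary stretching factors, Pisot or not. For continuous factor maps, the relation $\lambda_X^p=\lambda_Y^q$ is due to Cortez and Durand [CD]. The last sentence of Theorem 2 is a classical consequence of rigidity, included to show that the hypothesis is necessary.

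## II. Proof of Theorem 1, and some related results

The first three lemmas hold in both settings, for a measurable factor map $\psi:X\to Y$. Write $\mu=\mu_X$. When discarding null sets we always keep a set invariant under $G$ and $\phi^{\pm1}$. The letters $c,C$ denote positive constants which may change from line to line. We use three standard facts.

**(F1)** There is $C$ such that for $r\ge1$ and $x,x'\in X$, some $g\in G$ with $g^{-1}B_r\subset B_{Cr}$ makes $gx$ agree with $x'$ on $B_r$ [HRS, Lemma 2].

**(F2)** The "tiles of level $k$" of $x$ are the colored sets $\lambda^kT$, $T\in\phi^{-k}x$. Those containing a given point are determined by $x$ within a distance of that point depending only on $k$ [HRS, Section II].

**(F3)** Let $T_k(x)$ be the tile of level $k$ containing the origin. Almost surely it is unique and these tiles exhaust space. The conditional measures $\mu_P$ of $\mu$, given $T_k(x)=P$, can be chosen so that $g_*\mu_P=\mu_{gP}$ and $\phi_*\mu_P=\mu_{\lambda P}$. They give full measure to every $G$-invariant set of full measure.

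Put
$$e_k(x)=\int m(\psi x,\psi x')\,d\mu_{T_k(x)}(x').$$
This function is $K$-invariant, and $\int e_k\,d\mu\to0$ by martingale convergence. The triangle inequality gives
$$m(\psi x,\psi x')\le e_k(x)+e_k(x')\quad\text{if }T_k(x)=T_k(x').\tag{1}$$

**Notation.** Let $U_n$ be balls with radii tending to infinity. We write $y_n\approx y_n'$ on $U_n$ if the average of $m(y_n-a,y_n'-a)$ over $a\in U_n$ tends to 0. This is an equivalence relation, implied by agreement on $U_n$. Balls $U'_n\subset U_n$ are *proportional* if the ratio of radii is bounded below.

Fix a countable family of bounded $K$-invariant Borel functions on $X$, closed under composition with $\phi^{\pm1}$. It is understood to contain the functions $e_k$ and $m(\psi\,\cdot,\psi'\,\cdot)$ for all maps under discussion. The sequence $(x_n,U_n)$ is *typical* if, for each $f$ in the family, the averages of $f(x_n-a)$ over any proportional sub-balls tend to $\int f\,d\mu$.

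Both typicality and $\approx$ pass to proportional sub-balls. Both are preserved by motions $g_n\in G$ and by $\phi^{\pm1}$, when the balls are moved or rescaled accordingly.

**Lemma 1.**

*a) Almost every $x$ is "generic": $(x,B_{R_n})$ is typical whenever $R_n\to\infty$.*

*b) If $(x_n,U_n)$ and $(x_n',U_n)$ are typical and $x_n$ agrees with $x'_n$ on $U_n$, then $\psi x_n\approx\psi x_n'$ on $U_n$.*

*c) If $(x_n,U_n)$ is typical and $\psi x_n\approx\psi'x_n$ on $U_n$, then $\psi=\psi'$.*

Proof. For a), approximate $f$ in $L^1$ by a continuous $K$-invariant $f'$. By unique ergodicity the averages of $f'$ over large balls converge uniformly. By the ergodic theorem the averages of $|f-f'|$ over $B_R$ converge almost surely. Their limit is $G$-invariant, so it equals $\|f-f'\|_1$. This bounds the error on proportional sub-balls.

In b), (F2) and (1) bound the upper limit of the averages by $2\int e_k\,d\mu$, for every $k$. In c), $\int m(\psi x,\psi'x)\,d\mu=0$. ∎

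Call $\psi$ *intertwining* if $\lambda_X=\lambda_Y$ and $\psi\phi_X=\phi_Y\psi$.

**Lemma 2.** *Let $\psi$ be intertwining. Outside a null set, if $x$ and $x'$ share a tile $T$, then $y=\psi x$ and $y'=\psi x'$ satisfy*
$$\lim_{W\to\infty}\frac1W\sum_{n<W}m\big(\phi^n(y-a),\phi^n(y'-a)\big)=0\tag{2}$$
*for almost every $a\in T$.*

Proof. Let $e_k^*$ be the limit of the Birkhoff averages of $e_k$ under $\phi_X$. Along a subsequence, $e_k^*\to0$ almost everywhere. Keep those $x$ for which this holds at $x-a$ for almost every $a$. For $n\ge k$ and almost every $a\in T$, the tilings $\phi^n(x-a)$ and $\phi^n(x'-a)$ have the same $T_k$. By (1), the upper limit in (2) is at most $e_k^*(x-a)+e_k^*(x'-a)$. ∎

The *decoration* of a tile $T\in x$ is the set of tiles of $\psi x$ meeting $T$.

**Lemma 3.** *Let $\psi$ be intertwining. Suppose that, outside a null set, each letter has only finitely many decorations. Then $\psi$ is a finitary code.*

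Proof. After discarding a null set, every decoration of a tile $T$ that occurs has $\mu_T$-probability at least some $p_0>0$.

Let $P=\lambda^nT'$ be a tile of level $n$ of $x$, and $T\subset P$ a tile of $x$. The decoration of $T'$ in $\phi^{-n}x$ determines that of $T$ in $x$. Say that $T$ is *synchronized* in $P$ if all decorations of $T'$ give the same decoration of $T$. If $T$ is not synchronized in $P$, then by (F3) each decoration of $T$ has $\mu_P$-probability at most $1-p_0$.

By martingale convergence, the $\mu_{T_n(x)}$-probability of the actual decoration of $T_0(x)$ tends to 1 almost surely. So $T_0(x)$ is synchronized in $T_n(x)$ for large $n$. By translation invariance, almost surely every tile of $x$ is synchronized in a tile of some level. Apply (F2) to the finitely many tiles meeting $B_r$. ∎

For the rest of this section we are in the Euclidean setting, $Y$ is of pinwheel type, $\phi=\phi_Y$ and $\lambda=\lambda_Y$. We first prove that intertwining maps are finitary (Propositions 1 and 2). We then show that there are finitely many conjugacies (Propositions 3 and 4), and deduce that they all intertwine powers of the substitutions.

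A letter $A$ has finitely many symmetries in $G$. Otherwise all tiles of $\phi^n(A)$ would be invariant under all rotations about one point, which is impossible for large $n$. Also $\lambda$ is algebraic, since $\lambda^2$ is an eigenvalue of the substitution matrix. Results like the next one, and the deformation method behind it, are due to Thurston and Kenyon (see [Ke]). We give a proof under our hypotheses.

**Lemma 4.** *If $gA\in\phi^n(A)$, the rotational part of $g$ is an algebraic number.*

Proof. Write $A_i=\bigcup_e f_e(A_j)$, with one edge $e:i\to j$ for each tile of $\phi(A_i)$, and $f_e(z)=\lambda^{-1}(\alpha_ez+s_e)$. For a path $\pi$, let $f_\pi$ be the composition and $\alpha_\pi$ its rotational part. It suffices to show that $\alpha_\pi$ is algebraic for loops $\pi$.

Call two paths of length $n$ from the same letter neighbors if the corresponding pieces of that letter are within distance $\lambda^{-n}$. By i), the motions $f_\pi^{-1}f_{\pi'}$ given by neighbors form a finite set. Let $\mathcal V$ be the set of parameters $(\alpha'_e,s'_e)$, $|\alpha_e'|=1$, for which every equality between two such motions persists when $f$ is replaced by $f'$. This is a real algebraic set defined over $\mathbb Q(\lambda)$.

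For a parameter in $\mathcal V$, define $\Psi_i$ on $A_i$ by sending $\lim f_{\pi|n}(0)$ to $\lim f'_{\pi|n}(0)$, for infinite paths $\pi$. If two points are within $\lambda^{-n}$, the first $n$ steps of their paths are neighbors, so their images are within $C\lambda^{-n}$. Thus $\Psi_i$ is well defined and Lipschitz, and
$$\Psi_i=(f'_\pi)^{-1}\Psi_if_\pi\quad\text{for each loop $\pi$ at }i.\tag{3}$$

Choose an interior point where $\Psi_i$ is differentiable. By ii), for all large $n$ some loop of length $n$ has $f_\pi(A_i)$ within $C\lambda^{-n}$ of that point. Then (3) exhibits $\Psi_i$ as a uniform limit of affine maps, so it is affine.

For parameters near the original one, $\Psi_i$ is near the identity, hence invertible. Taking traces in (3) gives $\operatorname{Re}\alpha'_\pi=\operatorname{Re}\alpha_\pi$. By Tarski's transfer principle, points with algebraic coordinates are dense in $\mathcal V$. So $\operatorname{Re}\alpha_\pi$ is algebraic, and therefore so is $\alpha_\pi$. ∎

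Rotate the letters so that each is reached from $A_1$ by a path with $\alpha_\pi=1$. Then every $\alpha_e$ is a quotient of rotational parts of loops, and so is algebraic.

Every translation orbit is dense in $Y$ (compare [F]). Indeed, the sets $O_n$ of orientations of $A_1$ in $\phi^n(A_1)$ lie in a finitely generated group, have unbounded size, and satisfy $O_nO_{n'}\subset O_{n+n'}$. So some $O_n$ has two elements whose ratio has infinite order, and $O_{kn}$ becomes dense as $k\to\infty$. Hence every patch occurs in every tiling in a dense set of orientations.

We now encode the orientations of a tiling at all scales in one object. Let $N$ be a common multiple of the orders of the symmetry groups of the letters of $X$ and $Y$. Put $\theta(\alpha A+s)=\alpha^N$, and let $\Gamma$ be the infinite group generated by the numbers $\alpha_e^N$ for $Y$. For fixed $y$, the values of $\theta$ on the tiles of all the $\phi^ny$ lie in one coset of $\Gamma$.

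Let $\ell:\Gamma\to\mathbb Z^D$ be the quotient by the finite torsion subgroup. Extend it to an abstract homomorphism from the circle to $\mathbb R^D$. The extension need not be measurable; wherever this matters, it will be applied to a function with countably many values.

The area-weighted substitution matrix is a primitive stochastic matrix. Solving its Poisson equation gives $b\in\mathbb R^D$ and a function $\xi$ of tile type such that the area-weighted mean of $\ell\theta+\xi$ over $\phi(T)$ is $\ell\theta(T)+\xi(T)+b$. Call the sets $\lambda^{-n}T$, $T\in\phi^ny$, the *$n$-cells* of $y$, and define
$$\kappa_n^y=\ell\theta(T)+\xi(T)-nb\quad\text{on }\lambda^{-n}T.$$

The difference $\kappa^y_{n+1}-\kappa^y_n$ is uniformly bounded and has mean zero on each $n$-cell. Its integral against a test function $f$ is therefore at most $C_f\lambda^{-n}$, uniformly in $y$. So $\kappa^y_n$ converges to a distribution $\kappa^y$, the *orientation field* of $y$. On an open set it depends only on the tiles meeting that set. For $g\in G$ with rotational part $\alpha$,
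$$\kappa^{gy}(ga)=\kappa^y(a)+\ell(\alpha^N),\qquad \kappa^{\phi y}(\lambda a)=\kappa^y(a)+b.\tag{4}$$
We define $\kappa^x$ for $x\in X$ in the same way, with the same $N$ and $\ell$. When a substitution is replaced by a power we keep $\Gamma$, $\ell$ and $\xi$, so the field does not change.

Let $u_0,u_1,\dots$ be independent random vectors with a common smooth radial density, positive exactly on $B_1$. Put $a_n=\sum_{j<n}\lambda^{-j}u_j$. The limit $a_\infty$ has a smooth radial density $\chi$ of compact support. Set
$$\chi_n(a)=\lambda^{2n}\chi(\lambda^na),\qquad F_n^y=\kappa^y*\chi_n,\qquad F(y)=F_0^y(0).$$
Then $F_n^y(a)=F(\phi^n(y-a))-nb$. By i) and the estimate above, the functions $F_0^y$ are uniformly Lipschitz, and
$$|F(y)-\ell\theta(T)|\le C\quad\text{for tiles $T\in y$ meeting }B_1.\tag{5}$$
Since $\chi$ is the convolution of $\chi_1$ with the law of $u_0$,
$$F(\phi(y-u_0))-F(y)\ \text{ is uniformly bounded and has mean }b.\tag{6}$$

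**Lemma 5.** *There are $c,R_0>0$ such that, if $1\le\lambda^n|w|\le\lambda$ and $y\in Y$, the average of $|F^y_n(a+w)-F^y_n(a)|$ over any disc of radius at least $R_0\lambda^{-n}$ is at least $c$.*

Proof. By rescaling and packing discs, it suffices to treat $n=0$ and the disc $B_{R_0}$. By (4), $F_0^y(w)-F_0^y(0)$ is continuous in $(y,w)$. So if no $R_0$ works, compactness gives $y$ for which $F_0^y$ has a period $w\neq0$.

By density of the translation orbit, $w$ is then a period for every tiling. By rotation, so is every vector of length $|w|$. These vectors generate the plane, so $F_0^y$ is constant. This contradicts (5), because $\ell\theta$ takes infinitely many values on $y$, all in one coset of $\mathbb Z^D$. ∎

For a similarity $g(z)=\omega z+s$, put $\|g\|=|\omega-1|+|s|$.

**Lemma 6.** *For each $r>0$ there are $\delta,c,C>0$ such that the following hold for $y\in Y$ and $\|g\|\le\delta$.*

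*a) If $\kappa^y-\kappa^y\circ g^{-1}$ is constant on $B_r$, then $g$ is the identity.*

*b) If $\omega\ne1$, there is $j$ with $1\le j\le C\log(1/|\omega-1|)$ and $\chi_j$ supported in $B_r$, such that*
$$\int_{B_r}|F_j^y(a)-F_j^y(g^{-1}a)-\zeta|\,da\ge c\quad\text{for all }\zeta\in\mathbb R^D.$$

Proof. The patch $\phi^k(T)$ has exponentially many tiles. Since rotations commute, they have only polynomially many orientations. So for some $k$ depending only on $r$, the disc $B_r$ contains two distinct $k$-cells $Q$ and $Q+v$ of the same type. Then $\kappa^y(a+v)=\kappa^y(a)$ on the interior of $Q$. Let $U$ be a disc, with radius depending only on $r$, such that the concentric disc four times as large lies in $Q$.

Suppose $\omega\ne1$. Put $w=(\omega^{-1}-1)v$ and choose $j$ with $1\le\lambda^j|w|<\lambda$. Note that $g^{-1}(a+v)=g^{-1}a+w+v$. If $\delta$ is small, the function $\Delta=F_j^y-F_j^y\circ g^{-1}$ therefore satisfies
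$$\Delta(a)-\Delta(a+v)=F_j^y(g^{-1}a+w)-F_j^y(g^{-1}a),\qquad a\in U.$$
Integrating and using Lemma 5 gives b). Under the hypothesis of a), the same computation with $\kappa^y$ gives $\kappa^y(\cdot+w)=\kappa^y$ on $g^{-1}U$. Convolving with $\chi_j$ contradicts Lemma 5.

It remains to prove a) when $\omega=1$ and $s\ne0$. If the constant is $\zeta$, then $F_n^y(a)-F_n^y(a-s)=\zeta$ on $B_{r/2}$ for all $n\ge n_0(r)$. Taking $n=n_0$ gives $|\zeta|\le C|s|$. Taking $1\le\lambda^n|s|<\lambda$ gives $|\zeta|\ge c$. These are incompatible for small $\delta$. ∎

The next result turns approximate agreement of orientations into exact agreement. The idea is that a small nonzero angle between two tilings makes a certain martingale move, while the positions of the martingale corresponding to small angles are very sparse.

Sparseness comes from Baker's theorem [B, Theorem 3.1]. For fixed nonzero algebraic numbers $\gamma_i$ there is $C$ such that
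$$\Big|\prod\gamma_i^{n_i}-1\Big|\ge(2+\max|n_i|)^{-C}$$
for all integers $n_i$ for which the product is not 1. In particular,
$$|\gamma-1|\ge(2+|\ell\gamma|)^{-C}\qquad(\gamma\in\Gamma,\ \gamma\ne1).\tag{7}$$

**Proposition 1.** *If $y,y'\in Y$ satisfy (2) for almost every $a$ in a nonempty open set, then $\theta(T')/\theta(T)\in\Gamma$ for all $T\in y$, $T'\in y'$.*

Proof. These ratios lie in one coset $\beta\Gamma$. Suppose $\beta\notin\Gamma$. After translating and applying a power of $\phi$, we may assume that the open set contains the support of $\chi$. Put
$$y_n=\phi^n(y-a_n),\qquad y_n'=\phi^n(y'-a_n),\qquad M_n=F(y_n)-F(y_n').$$
Since $y_{n+1}=\phi(y_n-u_n)$, and likewise for $y'$, (6) shows that $M_n$ is a martingale with bounded increments. The pair $(y_n,y'_n)$ is a bounded translate of $(\phi^n(y-a_\infty),\phi^n(y'-a_\infty))$. So $m(y_n,y_n')\to0$ in Cesàro mean, almost surely.

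Take $\delta$ from Lemma 6 with $r=1/2$. For $\gamma\in\beta\Gamma$, let $E_n(\gamma)$ be the event that $y_n'$ agrees on $B_1$ with $gy_n$, for some motion $g(z)=\omega z+s$ with $\|g\|\le\delta$ and $\omega^N=\gamma$. By (5),
$$|M_n+\ell\gamma|\le C\quad\text{on }E_n(\gamma).\tag{8}$$
The *depth* of $\gamma$ is $\lfloor-\log|\gamma-1|\rfloor$, which is finite since $\gamma\neq1$. Say that time $n$ has depth $L$ if $E_n(\gamma)$ occurs for some $\gamma$ of depth $L$.

For every $L_0$, the expected proportion of times $n<W$ having some depth $L\ge L_0$ tends to 1. We shall contradict this for large $L_0$. Below, $L\ge L_0$, and the constants do not depend on $L_0$. By (7),
$$|\ell\gamma-\ell\gamma'|\ge e^{cL}\quad\text{for distinct $\gamma,\gamma'\in\beta\Gamma$ of depth at least }L.\tag{9}$$

Step 1. Let $V(\zeta)=(1+|\zeta|^2)^{1/2}$, and let $\gamma$ have depth $L$. Then $V_n=V(M_n+\ell\gamma)$ is a submartingale. We claim that, for $J=\lceil CL\rceil$,
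$$\mathbb E(V_{n+J}-V_n\mid u_0,\dots,u_{n-1})\ge c\quad\text{on }E_n(\gamma).\tag{10}$$

Condition on a history in $E_n(\gamma)$ and apply Lemma 6b) to $y_n$ and $g$. Since $|\gamma-1|\le N|\omega-1|$, the resulting $j$ is at most $J$. Now $M_{n+j}=F_j^{y_n}(a)-F_j^{y_n'}(a)$, with $a$ distributed as $a_j$. For $a\in B_{1/2}$ this equals
$$F_j^{y_n}(a)-F_j^{y_n}(g^{-1}a)-\ell\gamma.$$
The density of $a_j$ is bounded below on $B_{1/2}$, uniformly in $j\ge1$, because $\sum_{i\ge1}\lambda^{-i}|u_i|\le1/4$ with positive probability. Hence $\mathbb E|M_{n+j}-M_n|\ge c_1$, for a constant $c_1>0$.

By strict convexity, for $|\zeta_0|\le C$ and all $\zeta$,
$$V(\zeta)-V(\zeta_0)-\nabla V(\zeta_0)\cdot(\zeta-\zeta_0)\ge c\,(|\zeta-\zeta_0|-c_1/2).$$
With (8) this gives $\mathbb E(V_{n+j}-V_n)\ge c$. The submartingale property then gives (10).

Step 2. We next make a discrete local time estimate. Consider a block of $L^6$ consecutive times starting at $n_0$, and condition on the history up to $n_0$. If $E_n(\gamma)$ can occur in the block, (8) gives $|M_{n_0}+\ell\gamma|\le CL^6$. By (9), at most one $\gamma$ of depth $L$ qualifies. For that $\gamma$, sum (10) over the block:
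$$c\sum_n\mathbb P(E_n(\gamma))\le\sum_n\mathbb E(V_{n+J}-V_n)\le J\,\mathbb E(V_{n_0+L^6+J}-V_{n_0})\le CL^4.$$
The last inequality holds because $V$ is 1-Lipschitz and $M$ has bounded orthogonal increments. So if $W\ge L^6$, the expected number of times $n<W$ of depth $L$ is at most $CWL^{-2}$.

Step 3. By (8), only elements with $|\ell\gamma|\le C_1W$ can occur before time $W$, where $C_1$ may depend on $y,y'$. There are finitely many such elements. Let $L^*(W)$ be their greatest depth.

We claim that $L^*(W)^6\le W$ for infinitely many $W$. This is clear if $L^*$ is bounded. Otherwise $L^*(W+1)>L^*(W)$ infinitely often, and for large such $W$, (9) gives $e^{cL^*(W)}\le2C_1(W+1)$.

For these $W$, Step 2 bounds the expected proportion of times having some depth $L\ge L_0$ by $C\sum_{L\ge L_0}L^{-2}$. This is less than $1/2$ for large $L_0$, a contradiction. ∎

**Proposition 2.** *Let $\psi:X\to Y$ be an intertwining measurable factor map. Then $\kappa^{\psi x}-\kappa^x$ is constant on the plane for almost every $x$, and $\psi$ is a finitary code.*

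Proof. Let $\beta(x)=\theta(T_0(\psi x))/\theta(T_0(x))$. Modulo the countable group generated by $\Gamma$ and its analogue for $X$, this is constant on $G$-orbits. Outside a null set it is also the same, modulo that group, for tilings sharing a tile, by Lemma 2 and Proposition 1. Any two orbits contain tilings sharing a tile. So $\beta$ takes countably many values, and
$$H(x)=F(\psi x)-F(x)$$
is measurable.

Let $x$ have law $\mu$ and put $x_1=\phi_X(x-u_0)$, which also has law $\mu$. By (6), $H(x_1)-H(x)$ is bounded and has conditional mean $b_Y-b_X$ given $x$. If two real random variables have the same law and bounded difference, that difference has mean zero, as one sees by truncating both.

Applied to the coordinates of $H$, this gives $b_X=b_Y$. Applied to $V\circ H$, it gives $\mathbb E[V(H(x_1))-V(H(x))]=0$. Strict convexity now forces $H(x_1)=H(x)$ almost surely.

Thus for almost every $x$ the continuous function $F_0^{\psi x}-F_0^x$ is constant on $B_\lambda$. Using countably many translates, it is almost surely constant on the plane. Applying this to $\phi_X^nx$ shows that each $F_n^{\psi x}-F_n^x$ is constant. Hence so is the limit $\kappa^{\psi x}-\kappa^x$.

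Now let $x,x'$ have this property and contain the letter $A$, placed so that $A\supset B_r$. Then $\kappa^{\psi x}-\kappa^{\psi x'}$ is constant on $B_r$. If $\psi x'$ is close enough to $\psi x$, it agrees with $g\psi x$ on a disc containing $A$, with $\|g\|\le\delta$. By (4) and Lemma 6a), $g$ is the identity, so the two decorations of $A$ coincide. Since $Y$ is compact there are finitely many decorations, and Lemma 3 applies. ∎

Let $\operatorname{Aut}(Y)$ be the group of measurable self-conjugacies of $Y$. The next proof uses an observation from [HRS, Proposition 1]: a motion and its conjugate by a dilation differ by a translation.

**Proposition 3.** *There are $p\ge1$ and $\delta>0$ with the following property. Let $S\in\operatorname{Aut}(Y)$ and let $y$ be generic. Suppose that for infinitely many $n$, $\phi^{-n}Sy$ agrees on $B_1$ with $g_n\phi^{-n}y$, where $g_n\in G$ and $\|g_n\|\le\delta$. Then $S$ commutes with $\phi^p$.*

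Proof. Step 1. For some $j$, a letter $A$ has a $j$-cell of its own type in its interior. Translate $A$ so that a similarity onto this cell is $z\mapsto\Lambda^{-1}z$, with $|\Lambda|=\lambda^j$. Then $A\supset B_{r_0}$ for some $r_0>0$. Let $\Theta$ be $\phi^j$ followed by the rotation $\Lambda/|\Lambda|$. The increasing union $y_*=\bigcup\Theta^k(A)$ is a tiling fixed by $\Theta$.

Choose a tile $\alpha A+v\in y_*$ with $\alpha\ne1$, and put $h_k(z)=\alpha z+\Lambda^kv$. Then
$$h_k^{-1}y_*\text{ agrees with }y_*\text{ on }B_{r_0|\Lambda|^k}.\tag{11}$$

By Lemma 4, $\Lambda$ and $\alpha$ are algebraic. So every nonzero ideal of $\mathcal R=\mathbb Z[\Lambda,\Lambda^{-1},\alpha^{-1}]$ has finite index, and we can choose $q\ge1$ with
$$\Lambda^q-1\in(\Lambda-1)(\alpha^{-1}-1)\mathcal R.\tag{12}$$
We take $p=jq$. All constants below depend only on these choices, and $\delta$ is chosen last.

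Step 2. By hypothesis, $Sy$ agrees on $B_{\lambda^n}$ with the image of $y$ under a motion displacing no point of that disc by more than $\delta\lambda^n$. By (F1), on some proportional sub-disc $y$ is a copy of a central patch of $y_*$. Move this copy into place and reindex.

We obtain, for infinitely many $n$ and with $R=|\Lambda|^n$, a typical sequence $(y_n,B_R)$ such that
$$y_n\text{ agrees with }y_*\text{ on }B_R,\qquad Sy_n\text{ agrees with }gy_*\text{ on }B_{R/2}.$$
Here $g(z)=\omega(z+s)$ depends on $n$, with $|\omega-1|\le C\delta$ and $|s|\le C\delta R$.

Step 3. Call a sequence of vectors $t=t_n$ a *period* if, for some constants $c$ and $C$, we have $|t|\le C\delta R$ and $y_*+t\approx y_*$ on $B_{cR}$. If $\delta$ is small in terms of the constants, sums and differences of periods are periods. So is $\Lambda^{\pm1}t$, by applying $\Theta^{\pm1}$. So is $\alpha^{-1}t$: choose a fixed $i$ such that $h_{n-i}$ maps $B_{r_0|\Lambda|^{n-i}}$ into $B_{cR}$, apply $h_{n-i}^{-1}$, and use (11).

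In each case the new constants depend only on the old ones. Thus, for small $\delta$, a period may be multiplied by a prescribed element of $\mathcal R$.

Step 4. Fix $i$ so large that $h=h_{n-i}$ maps $U=B_{r_0|\Lambda|^{n-i}}$ into $B_{R/2}$. The tilings $h^{-1}y_n$ and $y_n$ agree on $U$, and both are typical there. Lemma 1b) gives $h^{-1}gy_*\approx gy_*$ on $U$. By (11), $g^{-1}h^{-1}gh\,y_*\approx y_*$ on a proportional concentric disc. This commutator is the translation by
$$t^{(i)}=(\alpha^{-1}-1)s+\alpha^{-1}(1-\omega^{-1})\Lambda^{n-i}v,$$
so $t^{(i)}$ is a period. The same holds for $t^{(i+1)}$, and hence for
$$\Lambda t^{(i+1)}-t^{(i)}=(\Lambda-1)(\alpha^{-1}-1)s.$$
By (12) and Step 3, $(\Lambda^q-1)s$ is a period. With $g'(z)=\omega(z+\Lambda^qs)$, this gives $g'y_*\approx gy_*$ on some $B_{cR}$.

Step 5. Since $S$ commutes with rotations, $S'=\Theta^qS\Theta^{-q}$ equals $\phi^pS\phi^{-p}$. The tilings $y_n'=\Theta^qy_n$ are typical on $B_R$ and agree with $y_n$ there. So $Sy'_n\approx gy_*$ on $B_{R/2}$, by Lemma 1b). On the other hand, $S'y_n'=\Theta^qSy_n$ agrees with $g'y_*$ on $B_{R/2}$. Thus $S'y_n'\approx Sy_n'$ on $B_{cR}$, and $S'=S$ by Lemma 1c). ∎

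**Proposition 4.** *The group $\operatorname{Aut}(Y)$ is finite.*

Proof. We use a pigeonhole argument in the spirit of King's work on systems of finite rank [Ki]. Take $\delta$ small enough for Proposition 3, and for Lemma 6 with $r=1$. Cover $Y$ by $M$ sets, such that any two tilings in the same set agree on $B_1$ up to a motion $g$ with $\|g\|\le\delta$.

Let $S_0,\dots,S_M\in\operatorname{Aut}(Y)$. Choose a tiling $y_0$ such that each $S_iy_0$ is generic, and satisfies the conclusion of Proposition 2 for all the quotients $S_{i'}S_i^{-1}$ that commute with $\phi^p$. There are $i\ne i'$ such that $\phi^{-n}S_iy_0$ and $\phi^{-n}S_{i'}y_0$ lie in the same set for infinitely many $n$.

Proposition 3 applies to $S=S_{i'}S_i^{-1}$ and $y=S_iy_0$, so $S$ commutes with $\phi^p$. Hence $\kappa^{Sy}-\kappa^y$ is constant. By (4) and Lemma 6a), each of the motions $g_n$ is the identity. Therefore $Sy=y$, and $S_i=S_{i'}$ by Lemma 1c). ∎

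**Proof of Theorem 1.** If $\psi$ is one measurable conjugacy, the set of all of them is the finite set $\operatorname{Aut}(Y)\psi$.

Put $\sigma=\psi\phi_X\psi^{-1}$. The maps $\phi^j\sigma\phi^{-j}$ all lie in the finite set $\operatorname{Aut}(Y)\sigma$, so $\sigma$ commutes with some $\phi^j$, $j\ge1$. Choose $k(n)$ so that $\rho_n=\lambda_X^n\lambda^{-k(n)}\in[1,\lambda)$, and let $\tau_n=\phi^{-k(n)}\sigma^n$.

The map $\rho_ny\mapsto\tau_ny$ is a measurable conjugacy from the rescaled system $\rho_nY$ to $Y$, and it intertwines the $j$th powers of their substitutions. By Proposition 2 there is $y$ such that, for every $n$,
$$\kappa^{\tau_ny}(a)-\kappa^y(a/\rho_n)\ \text{ is constant}.$$
By compactness there are $n\ne n'$ with $\rho_n/\rho_{n'}$ as close to 1 as we wish, and with $\tau_{n'}y$ agreeing on $B_1$ with $g\tau_ny$ for a motion $g$ as small as we wish. Then
$$\kappa^{\tau_ny}(z)-\kappa^{\tau_ny}\big((\rho_n/\rho_{n'})\,g(z)\big)$$
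is constant on $B_{1/2}$. Lemma 6a) gives $\rho_n=\rho_{n'}$. So $\lambda_X^p=\lambda^q$ for some $p,q\ge1$.

The maps $\phi^{-qi}\psi\phi_X^{pi}$ are now measurable conjugacies, so two of them coincide. After multiplying $p$ and $q$ by a common integer, $\psi\phi_X^p=\phi^q\psi$. Proposition 2, applied to these powers, shows that $\psi$ is finitary and that $F_0^{\psi x}-F_0^x$ is constant for almost every $x$. By (5), $\ell\theta$ is then unbounded on the tiles of $x$. So $X$ is also of pinwheel type, and the same argument applies to $\psi^{-1}$. ∎

**Proof of Corollary 1.** Pass to powers so that $\psi$ is intertwining. By the proof of Lemma 3 and primitivity, for some $n$ every tile of level $n$ contains a synchronized tile. For almost every $x$, a motion carrying one tile of level $n$ of $x$ onto another therefore carries some tile of $\psi x$ onto a tile of $\psi x$. The rotational parts of these motions generate $G_{RO}(X)$, computed from $\phi_X^{-n}x$. So $G_{RO}(X)\subset G_{RO}(Y)$. The reverse inclusion follows from $\psi^{-1}$. ∎

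**Remark.** Suppose $\psi$ is continuous, and let $r$ be large. If $x,x'\in X_0$ agree on a large enough disc, uniform continuity makes $\psi x'$ agree with $g\psi x$ on $B_r$, for a small motion $g$. Inside $B_r$ both images contain the decoration of a synchronized tile, so $g$ is the identity. The set $X_0$ is dense among the tilings containing any given patch. Hence $\psi$ is a sliding block code, as in [HRS].

## III. Proof of Theorem 2

We are now in the translational setting. Until the last step, $Y$ is not rigid. Put $\eta(t)=\int m(y+t,y)\,d\mu_Y$.

**Lemma 7.** *There is $\delta>0$ such that the following hold whenever $R_n\to\infty$ and $|t_n|\le\delta R_n$.*

*a) If $y_n\in Y$ and $y_n+t_n\approx y_n$ on $B_{R_n}$, then $(t_n)$ is bounded.*

*b) If $\psi,\psi':X\to Y$ are measurable factor maps, $(x_n,B_{R_n})$ is typical, and $\psi'x_n\approx\psi x_n+t_n$ on $B_{R_n}$, then $\psi'$ is a translate of $\psi$.*

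Proof. We start with b). By (F1), choose $\delta$ so that for large $n$ every $x\in X$ agrees on $B_{3\delta R_n}$ with some $x_n-v$, where $v+B_{3\delta R_n}\subset B_{R_n}$. Let $e_k,e_k'$ belong to $\psi,\psi'$. For fixed $k$, large $n$ and $a\in B_{\delta R_n}$, (F2) and (1) give
$$\begin{aligned}m(\psi'x-a,\psi x+t_n-a)\le{}&e_k'(x-a)+e_k'(x_n-v-a)\\&+m(\psi'x_n-v-a,\ \psi x_n+t_n-v-a)\\&+e_k(x_n+t_n-v-a)+e_k(x+t_n-a).\end{aligned}$$
Average over $a$, bounding each term that involves $x_n$ by $\delta^{-d}$ times the corresponding average over $B_{R_n}$. Then integrate over $x$. For $I_n=\int m(\psi'x,\psi x+t_n)\,d\mu$ we get
$$\limsup I_n\le(1+\delta^{-d})\int(e_k+e_k')\,d\mu.$$
Since $k$ is arbitrary, $I_n\to0$. Now $\eta(t_n-t_{n'})\le I_n+I_{n'}$ and $Y$ is not rigid, so $(t_n)$ is bounded. Any limit point $t$ satisfies $\psi'=\psi+t$.

For a), make the same comparison with $X=Y$ and $\psi=\psi'$ the identity. The distances previously bounded by $e_k$ and $e'_k$ now tend to zero uniformly, so typicality is not needed. We obtain $\eta(t_n)\to0$, so $(t_n)$ is bounded. ∎

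**Proof of Theorem 2.** Step 1: finiteness. Cover $Y$ by $M$ sets, such that any two tilings in the same set agree on $B_1$ up to a translation of length at most $\delta$. Take factor maps $\psi_0,\dots,\psi_M$ and a generic $x$. For some $i\ne i'$, the tilings $\phi_Y^{-n}\psi_ix$ and $\phi_Y^{-n}\psi_{i'}x$ lie in the same set for infinitely many $n$. By Lemma 7b), $\psi_{i'}$ is a translate of $\psi_i$.

Step 2: stretching factors. Comparing finite sets of rescaled data to obtain multiplicative dependence is the strategy of [CD]. Let $\psi$ be a factor map, $x$ generic, and $A\supset B_r$ a letter of $X$. Cover $Y$ by $M'$ sets, such that any two tilings in the same set agree on $B_{r\lambda_Y}$ up to a translation of length at most $\delta r$.

For each $n$ choose $M'+1$ distinct tiles $A+v_i$ of $\phi_X^{-n}x$, with the $v_i$ bounded independently of $n$. Choose $k=k(n)$ with $\rho_n=\lambda_X^n\lambda_Y^{-k}\in[1,\lambda_Y)$, and put
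$$z_i=\phi_Y^{-k}(\psi x-\lambda_X^nv_i).$$
For some $i\ne i'$, depending on $n$, the tiling $z_{i'}$ agrees with $z_i+w_n$ on $B_{r\lambda_Y}$, where $|w_n|\le\delta r$.

The tilings $x-\lambda_X^nv_i$ and $x-\lambda_X^nv_{i'}$ agree on $B_{r\lambda_X^n}$ and are typical there. By Lemma 1b),
$$\phi_Y^kz_i+\lambda_Y^kw_n\approx\phi_Y^kz_i\quad\text{on }B_{r\lambda_X^n}.$$
So $\lambda_Y^kw_n$ is bounded by Lemma 7a), and $w_n\to0$.

The bounded vector $\rho_n(v_i-v_{i'})-w_n$ carries a tile of $z_i$ onto a tile of $z_i$. By i) it lies in a fixed finite set, as does the nonzero vector $v_i-v_{i'}$. Hence $(\rho_n)$ has finitely many limit points, and $\log\lambda_X/\log\lambda_Y$ is rational. Passing to powers, assume $\lambda_X=\lambda_Y=\lambda$.

Step 3: intertwining. The operation $\psi\mapsto\phi_Y^{-1}\psi\phi_X$, used also in [HP] and [HRS], permutes the finitely many translation classes of factor maps. So $\phi_Y^{-p}\psi\phi_X^p=\psi+t$ for some $p\ge1$ and some $t$. Then $\psi+t/(1-\lambda^{-p})$ intertwines the $p$th powers. Translating does not affect being finitary, so we may assume that $\psi$ is intertwining.

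Step 4: coding. Discard the null set of Lemma 2, and let $x,x'$ contain a letter $A\supset B_r$. Suppose $\psi x'$ agrees with $\psi x+w$ on a ball containing $A$, with $|w|\le\delta r$. Integrating (2) over $B_r$ gives a subsequence along which
$$\phi_Y^n\psi x+\lambda^nw\approx\phi_Y^n\psi x\quad\text{on }B_{r\lambda^n}.$$
By Lemma 7a), $w=0$. Compactness of $Y$ now shows that $A$ has finitely many decorations, and $\psi$ is finitary by Lemma 3.

Step 5: the rigid case. No tiling $y$ has a period $t\ne0$, since $\phi^{-n}y$ would have the arbitrarily short period $\lambda^{-n}t$. So $\mathbb R^d$ injects into the Polish group of automorphisms of the measure space $(Y,\mu_Y)$.

Suppose it has countable index in its closure. By Baire's theorem some closed ball of translations is then a neighborhood of the identity in that closure, so $Y$ is not rigid. Thus for rigid $Y$ the index is uncountable. Each element of the closure commutes almost everywhere with each translation. Such a map agrees almost everywhere with one that is equivariant on an invariant set of full measure [Z, Proposition B.5], and so is a measurable conjugacy. ∎

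## IV. Conclusions

For planar substitution tilings with infinitely many orientations, the measure-preserving action of the Euclidean group determines the tilings up to finitary recoding. It also determines the substitution up to powers, and the relative orientation group exactly. For translation actions, finitary coding and intertwining hold for all factor maps onto a system that is not rigid.

Some hypothesis of this kind is needed. Substitutions of constant lengths 6 and 12, with discrete spectrum and height one, are measurably conjugate to the same odometer [D], although no positive power of 6 is a power of 12. Our theorems do not cover systems with discrete spectrum, such as the Penrose tilings. There the topological theorem of [HRS] is not superseded.

The proof of Theorem 1 uses the commutativity of planar rotations, above all in constructing the orientation field. This leaves a question.

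**Open Problem.** Is every measurable conjugacy finitary for substitution tiling systems in dimension $d\ge3$ whose relative orientation groups are dense in $SO(d)$, such as the quaquaversal tilings?

## V. References

[B] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[C] C. Cabezas, Homomorphisms between multidimensional constant-shape substitutions, *Groups Geom. Dyn.* **17** (2023), 1259–1323.

[CD] M. I. Cortez and F. Durand, Self-similar tiling systems, topological factors and stretching factors, *Discrete Comput. Geom.* **40** (2008), 622–640.

[D] F. M. Dekking, The spectrum of dynamical systems arising from substitutions of constant length, *Z. Wahrsch. Verw. Gebiete* **41** (1978), 221–239.

[F] D. Frettlöh, Substitution tilings with statistical circular symmetry, *European J. Combin.* **29** (2008), 1881–1893.

[G] C. Goodman-Strauss, Matching rules and substitution tilings, *Annals of Math.* **147** (1998), 181–223.

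[HP] B. Host and F. Parreau, Homomorphismes entre systèmes dynamiques définis par substitutions, *Ergodic Theory Dynam. Systems* **9** (1989), 469–477.

[HRS] C. Holton, C. Radin and L. Sadun, Conjugacies for tiling dynamical systems, *Comm. Math. Phys.* **254** (2005), 343–359; arXiv:math/0307259.

[Ke] R. Kenyon, Inflationary tilings with a similarity structure, *Comment. Math. Helv.* **69** (1994), 169–198.

[Ki] J. King, Joining-rank and the structure of finite rank mixing transformations, *J. Analyse Math.* **51** (1988), 182–227.

[R] C. Radin, The pinwheel tilings of the plane, *Annals of Math.* **139** (1994), 661–702.

[RS] C. Radin and L. Sadun, An algebraic invariant for substitution tiling systems, *Geometriae Dedicata* **73** (1998), 21–37.

[S] B. Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, *Discrete Comput. Geom.* **20** (1998), 265–279.

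[Z] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
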